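# Ruling out the heavy-scalar solution of the SO(10) SUSY GUT with $D_3$ family symmetry through a flavour sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SO(10) SUSY GUT of Dermíšek and Raby (DR) passes the constraints from flavour changing neutral current (FCNC) processes only if its scalars are heavy. We show that heavy scalars do not save it. The Yukawa textures of the model obey an exact sum rule that ties the unitarity triangle to the ratio $R=|\det Y_e/\det Y_d|$. We allow arbitrary phases and let the light quark mass ratios and the CKM parameters vary simultaneously over wide ranges. Throughout the hierarchical parameter region we then prove $R>3.85$ at the GUT scale, whereas for heavy scalars the data give $R\lesssim2$. Closing the gap would take a threshold correction of about 40% to the down and strange masses. A second bound, based on quarks alone, applies to the version of the model with exact messenger factors. Both bounds are analytic and independent of the neutrino sector.

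## 1 Introduction

A grand unified theory with a family symmetry describes fermion masses, mixings and superpartner loop effects with one small set of parameters. Problems with loop effects can usually be cured by making the superpartners heavy. It is then important to know whether the theory still works in that limit.

A much studied example is the SO(10) model of Dermíšek and Raby [1, 2]. Albrecht, Altmannshofer, Buras, Guadagnoli and Straub [3] found that $B\to X_s\gamma$, $B\to X_s\ell^+\ell^-$ and $B_s\to\mu^+\mu^-$ together push its lightest stop above about 1.8 TeV. They also noticed that pulls of about $3\sigma$ in $m_u$ and $2\sigma$ in $|V_{ub}|$ survive for heavy scalars. The FCNC constraints were extended to Yukawa unification with universal sfermion and gaugino masses in [4].

Later fits moved to the heavy-scalar region and favoured $m_{16}\approx20$–$25$ TeV [5, 6]. Poh, Raby and Wang [7] quote $\chi^2/{\rm dof}=1.90$ for the SO(10) model, with poor values of $m_u$, $m_d$ and $\sin2\beta$. They obtain a better fit in a Pati–Salam extension. All of these results come from numerical minimization in more than twenty parameters. As stressed in [5, 6], this method does not guarantee that a better minimum is absent.

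Analytic constraints are known for simpler textures. Those with vanishing 11 and 13 entries are disfavoured by the unitarity triangle, and non-zero 13 entries relieve the conflict [8, 9]; related sum rules are given in [12]. The Georgi–Jarlskog relation $R=1$ [10] fails without sizeable threshold corrections [11]. The DR textures escape both arguments, because their 13 entries do not vanish and $R$ is adjustable.

The purpose of this paper is to show that the 13 entries cannot perform both tasks. If they are large enough to reproduce the unitarity triangle, they make $R$ far too large. The tension seen at particular minima thus becomes a bound on the whole hierarchical parameter region.

Section 2 recalls the model and Section 3 fixes the input. Section 4 derives the exact relations, whose content is explained in Section 5. Section 6 contains the proof and the results, and Section 7 concludes.

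## 2 The model

With electroweak doublets on the left, the Yukawa matrices at the unification scale $M_G$ are

$$
Y_u=\lambda\begin{pmatrix}0&\varepsilon'\rho&-\varepsilon\xi\sigma_u\\-\varepsilon'\rho&\tilde\varepsilon\rho&-\varepsilon\sigma_u\\ \varepsilon\xi&\varepsilon&1\end{pmatrix},\qquad
Y_d=\lambda\begin{pmatrix}0&\varepsilon'&-\varepsilon\xi\sigma\\-\varepsilon'&\tilde\varepsilon&-\varepsilon\sigma\\ \varepsilon\xi&\varepsilon&1\end{pmatrix},
$$

$$
Y_e=\lambda\begin{pmatrix}0&-\varepsilon'&3\varepsilon\xi\\ \varepsilon'&3\tilde\varepsilon&3\varepsilon\\-3\varepsilon\xi\sigma&-3\varepsilon\sigma&1\end{pmatrix}. \tag{2.1}
$$

We take all parameters complex and consider two scenarios.

- **Scenario A** has $\sigma_u=1$. This is the model of [1, 2, 3, 5, 6].
- **Scenario B** has $\sigma_u-1=\rho(\sigma-1)$. This reproduces the SO(10) quark matrices with unexpanded messenger masses, eqs. (5) and (6) of [7]. The lepton matrix then differs from (2.1) and will not be used.

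Except in the renormalization group (RG) integrals, Yukawa couplings are given in units of $\lambda$.

Let $Y\to UYU^T$, where $U\in SU(2)$ acts on the first two families and maps $\varepsilon(\xi,1)^T$ to $(0,\theta)^T$, with $\theta=|\varepsilon|\sqrt{1+|\xi|^2}$. The antisymmetric part of the light block is invariant, and its symmetric part keeps rank at most one. Hence

$$
Y_u=\begin{pmatrix}\rho p&\rho q&0\\ \rho r&\rho T&-\sigma_u\theta\\0&\theta&1\end{pmatrix},\qquad
Y_d=\begin{pmatrix}p&q&0\\ r&T&-\sigma\theta\\0&\theta&1\end{pmatrix},
$$

$$
Y_e=\begin{pmatrix}3p&3a_+-a_-&0\\3a_++a_-&3T&3\theta\\0&-3\sigma\theta&1\end{pmatrix}, \tag{2.2}
$$

where

$$
a_\pm=\tfrac12(q\pm r),\qquad a_-=\varepsilon',\qquad a_+^2=pT. \tag{2.3}
$$

We define the *hierarchical region* by

$$
\theta_*\equiv\max(1,|\sigma_u|)\,\theta\le0.1,\qquad y_t,\,y_b\le1.03 . \tag{2.4}
$$

These conditions express the dominance of the 33 entry, on which Yukawa unification rests. The fits of [3] have $\theta\approx0.048$.

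## 3 Basic procedure

### 3.1 Step 1: RG evolution and threshold corrections

Define $\kappa_u=y_u/y_c$, $\kappa_d=y_d/y_s$ and $A=\bar\rho+i\bar\eta$. For hierarchical couplings, these quantities and $|V_{cd}|$ are RG invariant up to terms of order $|V_{cb}|^2$ [15]. Let $I_f=\int y_f^2\,d\ln Q/16\pi^2$, taken from the SUSY scale to $M_G$. One-loop running to $M_G$ gives the factors

$$
\frac{y_c}{y_t}:\ e^{-3I_t-I_b},\qquad \frac{y_s}{y_b}:\ e^{-I_t-3I_b},\qquad |V_{cb}|,\,|V_{td}|:\ e^{-I_t-I_b}. \tag{3.1}
$$

The first two sfermion families are degenerate, so the standard form of the $\tan\beta$-enhanced corrections applies [16, 13]. They multiply $m_{d,s}$ by $1+\eta_q$, $m_b$ by $1+\eta_b$ and $m_{e,\mu}$ by $1+\eta_\ell$. In this form they cancel in the four invariants above and in $y_s/(y_b|V_{cb}|)$.

Eqs. (4.1) and (4.2) of [13] give $y_e/y_d=0.410(7)$ and $y_\mu/y_s=4.33(6)$ at $M_G$ before threshold corrections. These values change by 0.5% when the SUSY scale is raised from 3 to 10 TeV. Adding the errors linearly,

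$$
\frac{y_ey_\mu}{y_dy_s}\bigg|_{M_G}=(1.78\pm0.06)\left|\frac{1+\eta_q}{1+\eta_\ell}\right|^2 . \tag{3.2}
$$

### 3.2 Step 2: Input ranges

We assume non-zero quark masses and the ranges of Table 1, in which $A_0=0.16+0.35i$.

| Quantity | Low-energy value [13, 14] | Range allowed at $M_G$ |
|---|---|---|
| $\lvert V_{cd}\rvert$ | 0.2250(8) | 0.223–0.227 |
| $A$ | $0.161(10)+0.347(10)\,i$ | $\lvert A-A_0\rvert\le0.03$ |
| $\kappa_d$ | 0.0503(5) | 0.048–0.053 |
| $\kappa_u$ | 0.00198(5) | $\le0.0022$ |
| $y_c/y_t$ | 0.0037 | $\le\min(0.003,\ y_s/2y_b)$ |
| $y_s/(y_b\lvert V_{cb}\rvert)$ | 0.45 | $\le0.45$ |
| $\lvert V_{cb}\rvert$ | 0.042 | $\le0.06$ |
| $\lvert V_{td}\rvert$ | 0.0086 | $\le0.013$ |

*Table 1: Input of the analysis.*

The Standard Model value of $A$ is the appropriate one for heavy scalars. The last four quantities decrease on the way to $M_G$. With $\lambda\approx0.6$ and superpartners up to several tens of TeV one has $I_{t,b}\gtrsim0.06$. This gives $y_c/y_t\lesssim0.0029$ and $y_s/(y_b|V_{cb}|)\lesssim0.40$. For comparison, ref. [11] finds $y_c/y_t=0.0023(2)$ at $\tan\beta=50$.

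The approximations of this section serve only to justify (3.2) and Table 1. The derivation below concerns the full $3\times3$ matrices at $M_G$.

## 4 Basic formulae

### 4.1 The sum rule

Put $k=\sigma\theta^2$. From (2.2) and (2.3),

$$
\Delta\equiv\det Y_d=a_-^2+pk,\qquad \det Y_e=a_-^2+27pk .
$$

Introduce

$$
x=\frac{pk}{\Delta},\qquad Z=\frac{p(T+k)}{\Delta}=(Y_d)_{11}(Y_d^{-1})_{11}.
$$

In scenario A the determinant ratio is

$$
R=|1+26x|. \tag{4.1}
$$

In both scenarios $a_-^2=(1-x)\Delta$ and $a_+^2=(Z-x)\Delta$. The parallelogram identity $|a_+|^2+|a_-|^2=\frac12(|q|^2+|r|^2)$ therefore becomes

$$
\boxed{\;|1-x|+|Z-x|=\frac{|q|^2+|r|^2}{2\,y_dy_sy_b}\;} \tag{4.2}
$$

Thus $x$ lies on an ellipse with foci $1$ and $Z$.

### 4.2 The 2–3 mixing parameter

Let $D=\rho T+\sigma_u\theta^2$, so that $\det Y_u=\rho pD-\rho^2qr$. For $p\ne0$, eq. (2.3) gives

$$
-qr\,\sigma_u\theta^2=a_-^2D-a_+^2\,\frac{\det Y_u}{\rho p}.
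$$

Since $D$ is a $2\times2$ minor of $Y_u$, we have $|D|\le y_cy_t$. Hence

$$
|\sigma_u|\theta^2\le y_cy_t\,\frac{|q|^2+|r|^2}{2|qr|}\,\max\Big(1,\frac{y_u}{|\rho p|}\Big). \tag{4.3}
$$

### 4.3 Mass eigenstates

Let $|u\rangle,|c\rangle,|t\rangle$ and $|d\rangle,|s\rangle,|b\rangle$ be the left singular vectors. Set $V_{ij}=\langle i|j\rangle$ and $A=-V_{ud}^*V_{ub}/(V_{cd}^*V_{cb})$. The sign convention for ${\rm Im}\,A$ is immaterial, because conjugating all parameters preserves (2.1).

Let $e_1,e_2,e_3$ be the basis vectors of (2.2), and define

$$
f=e_1,\qquad g=Y_de_1=(p,r,0)^T,\qquad h^2=|p|^2+|q|^2,
$$

with components $f_i=\langle i|f\rangle$ and $g_i=\langle i|g\rangle$. The first row and column of $Y_u$ are $\rho$ times those of $Y_d$. With $i=u,c,t$ and $j=d,s,b$, this implies

$$
\sum_jy_j^2|f_j|^2=h^2,\qquad \sum_iy_i^2|f_i|^2=|\rho|^2h^2, \tag{4.4}
$$

$$
\sum_j\frac{|g_j|^2}{y_j^2}=|\rho|^2\sum_i\frac{|g_i|^2}{y_i^2}=1,\qquad Z=p\sum_j\frac{\bar g_jf_j}{y_j^2}. \tag{4.5}
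$$

## 5 General picture

This section is approximate and is not part of the proof.

The vector $f$ is almost orthogonal to both $|t\rangle$ and $|b\rangle$, so the CKM matrix fixes its direction. For $m_u\to0$, eq. (4.5) aligns $g$ with $|c\rangle$ and gives $|g|\approx y_d/|V_{cd}|$. With $\Gamma\approx\kappa_d/|V_{cd}|^2$ one finds

$$
Z\approx A,\qquad \frac{|q|^2}{y_dy_s}\approx\frac{|1-A|^2}{\Gamma},\qquad \frac{|r|^2}{y_dy_s}\approx\Gamma .
$$

The data obey the Gatto–Sartori–Tonin relation $\Gamma\approx1$ [17]. The major axis of the ellipse is then about 0.914, while its foci are 0.910 apart. The ellipse therefore collapses onto the side of the unitarity triangle joining $A$ to $1$. On that side $|1+26x|\gtrsim10$, far above (3.2).

A large $m_u$ can move $Z$ towards the origin, and a large $m_d$ opens the ellipse. This explains why the fits overestimate both masses. The next section bounds all corrections to this picture.

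## 6 Detailed analysis

### 6.1 Bounding procedure

The estimates depend on a small angle $\chi$, which may be any number satisfying

$$
\chi\ge1.03\,\theta_*+0.002 . \tag{6.1}
$$

By (2.4) we may start from $\chi=0.105$. Eq. (4.3) will then allow a second pass with $\chi=0.07$. Table 2 collects the bounds that depend on $\chi$. Constants quoted without qualification hold in both passes.

| Quantity | $\chi=0.105$ | $\chi=0.07$ |
|---|---|---|
| $\lvert\alpha-A\rvert\le$ | 0.0612 | 0.0398 |
| $f_u^2$ | 0.9878–0.9956 | 0.9888–0.9949 |
| $\lvert X-X_0\rvert\le\delta=$ | 0.095 | 0.073 |
| $\lvert X/(1-X)\rvert\le$ | 3.182 | 2.944 |
| $\Gamma M\le$ | 0.149 | 0.137 |
| $\lvert W\rvert\le$ | 0.642 | 0.604 |
| $M/\lvert W\rvert\le$ | 1.153 | 0.86 |
| $y_t\le$ | 1.0112 | 1.005 |

*Table 2: Bounds on the quantities defined in Steps 1–3.*

#### Step 1: The third family

Let $\mathsf d$ denote the sine of the angle between two complex lines; it obeys the triangle inequality. Write either quark matrix as $Y=y_3v_Lv_R^\dagger+Y'$, separating the largest singular value, so that $\|Y'\|=y_2$. The third row and column have norm at least one. Therefore

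$$
\mathsf d(v_R,Y^\dagger e_3)\le y_2\,\mathsf d(v_L,e_3),\qquad \mathsf d(v_L,Ye_3)\le y_2\,\mathsf d(v_R,e_3). \tag{6.2}
$$

From (2.2), $\mathsf d(Y^\dagger e_3,e_3)\le\theta$ and $\mathsf d(Y_ue_3,e_3)\le\theta_*$. Table 1 and (2.4) give $y_c\le0.0031$, $y_s\le0.028$ and $|V_{ub}/V_{cb}|\le0.0968$, so that $\mathsf d(t,b)\le1.005|V_{cb}|$.

It follows that $|t\rangle$ and both vectors $v_R$ lie within $\chi$ of $e_3$, and $|b\rangle$ lies within $\chi+0.061$. The zeros in (2.2) then imply

$$
y_b|f_b|\le\chi h,\quad y_t|f_t|\le\chi|\rho|h,\quad |g_t|\le\chi|g|,\quad |g_b|\le(\chi+0.061)|g| . \tag{6.3}
$$

The 33 entry gives $y_t,y_b\ge1$ and $y_t\le(1+y_c\chi^2)/(1-\chi^2)$.

#### Step 2: The first row

Choose phases such that $C=V_{ud}$, $S=V_{cd}$ and $f_u$ are non-negative. Table 1 gives $0.22876\le S/C\le0.23311$. Define

$$
h_d^2=|f_s|^2+\kappa_d^2|f_d|^2,\qquad h_u^2=|f_c|^2+\kappa_u^2f_u^2 .
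$$

Eqs. (4.4) and (6.3) yield

$$
h\le\frac{y_sh_d}{\sqrt{1-\chi^2}},\qquad |\rho|h\le\frac{y_ch_u}{\sqrt{1-\chi^2}},\qquad
\frac{|f_b|+|f_t|}{|V_{cb}|}\le\frac{0.45\,\chi}{\sqrt{1-\chi^2}}\Big(h_d+\frac{h_u}2\Big). \tag{6.4}
$$

We combine this with

$$
\bar f_b=V_{ub}f_u+V_{cb}\bar f_c+V_{tb}\bar f_t . \tag{6.5}
$$

Already $h_{u,d}\le1$ gives $|f_c|\le0.169$, and hence $|f_t|<6\times10^{-5}$ and $f_u\ge0.985$.

Outside (6.5), $f_t$ enters only squared or multiplied by $V_{td}$ or $g_t$. Such terms change the quantities below by less than $10^{-4}$. We do not display them, and we allow for them in (6.17).

Define

$$
\alpha=\frac{C\bar f_c}{Sf_u},\qquad X=f_u^2(1-\alpha),\qquad \Gamma=\frac{\kappa_df_u^2}{S^2},\qquad f'=f_u|c\rangle-\bar f_c|u\rangle .
$$

Using the orthonormal basis $f,f',|t\rangle$ one finds

$$
\langle d|f'\rangle=\frac{SX}{f_u},\qquad 1-|f_d|^2=\frac{S^2|X|^2}{f_u^2}+|V_{td}|^2,\qquad 1-X=\frac{\bar f_cf_d}{S}. \tag{6.6}
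$$

Since $|1-A|\le0.94$, we obtain

$$
h_d\le0.2203+0.227|\alpha-A|,\qquad h_u\le0.0968+0.234|\alpha-A| .
$$

Eqs. (6.4) and (6.5) now give

$$
|\alpha-A|\le\frac{C(|f_b|+|f_t|)}{Sf_u|V_{cb}|}\le\chi\,\big(0.54+0.7|\alpha-A|\big).
$$

This is the first row of Table 2. The next two rows follow from $f_u^{-2}=1+|S\alpha/C|^2$, with

$$
X_0=0.992\,(1-A_0)=0.83328-0.3472i .
$$

The fourth row follows by mapping the disc $|X-X_0|\le\delta$ with the Möbius transformation $X/(1-X)$. In both passes,

$$
0.92\le\Gamma\le1.062,\qquad 0.947\le|f_d|^2\le0.968 . \tag{6.7}
$$

#### Step 3: The first column

Step 2 gives $h\le0.236\,y_s$ and $|f_c|\ge0.066$. By (4.4) and (4.5),

$$
|g_u|\le\frac{y_u}{|\rho|}\le\frac{\kappa_uh}{|f_c|}\le0.008\,y_s,\qquad |g_d|\le y_d .
$$

Write $g_d=\hat g+V_{td}^*g_t$, where $\hat g=Cg_u+Sg_c$. Solving for $g_c$ and using $|g_t|\le\chi|g|$ gives $|g|\le0.276\,y_s$. The normalization (4.5) then implies

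$$
|g_d|\ge0.961\,y_d,\qquad |g_d-\hat g|\le0.075\chi\,y_d,\qquad n\equiv\frac{|\hat g|}{y_d}\ge0.961-0.075\chi . \tag{6.8}
$$

The effect of $m_u$ is carried by $z=g_uf_d/(\hat gf_u)$. Direct substitution gives $\langle f'|g\rangle=f_u\hat g(1-z)/S$. Inserting this in $\hat g=f_d\,p+\langle d|f'\rangle\langle f'|g\rangle$, we get

$$
W\equiv\frac{pf_d}{\hat g}=1-X(1-z). \tag{6.9}
$$

Moreover $|z|\le M\equiv y_u|f_d|/(|\rho\hat g|f_u)$. From (6.4), (6.6) and $(\kappa_d^2+|V_{td}|^2)/S^2\le0.06$,

$$
\Gamma M\le\frac{\kappa_u|f_d|^2}{S^2\,n\sqrt{1-\chi^2}}\;\frac{\sqrt{|X|^2+0.06}}{|1-X|}. \tag{6.10}
$$

Eqs. (6.9) and (6.10) give rows five to seven of Table 2. In particular $p\ne0$ and $y_u/|\rho p|\le M/|W|$.

#### Step 4: The size of the ellipse

Let $N_q=|q|^2/(y_dy_s)$, $N_r=|r|^2/(y_dy_s)$ and $N_0=\Gamma|1-z|^2$.

Eq. (6.9) gives $|p|\le0.666\,y_d$. Using $|q|^2=h^2-|p|^2$ with (4.4), (6.4) and (6.6),

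$$
\frac{|X|^2}{\Gamma}+0.024\le N_q\le\frac{|X|^2/\Gamma+0.0562}{1-\chi^2}. \tag{6.11}
$$

Next, $|r|^2=|\langle f'|g\rangle|^2+|g_t|^2$. Since $g=pf+re_2$, we also have $|g_t|\le\chi|r|$. Hence

$$
n^2N_0\le N_r\le\frac{n^2N_0}{1-\chi^2}. \tag{6.12}
$$

Finally, (6.3) implies $|g_s|^2\ge0.972|r|^2-y_d^2$. Together with (4.5) and (6.8), this gives

$$
n^2\le(1+0.079\chi)^2\,(1.003-0.0466N_r). \tag{6.13}
$$

In the first pass $0.646\le N_0\le1.381$. Eqs. (6.11)–(6.13) then give

$$
0.638\le N_q\le1.151,\qquad 0.586\le N_r\le1.336 .
$$

The two quantities differ by a factor of less than 2.1, so $(|q|^2+|r|^2)/(2|qr|)\le1.07$. Eq. (4.3) becomes

$$
|\sigma_u|\theta^2\le0.003785\quad(\chi=0.105),\qquad |\sigma_u|\theta^2\le1.07\,y_cy_t\quad(\chi=0.07). \tag{6.14}
$$

In scenario A the first inequality gives $\theta\le0.062$, so (6.1) permits $\chi=0.07$. The same is shown for scenario B in Section 6.2.2. From now on $\chi=0.07$.

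#### Step 5: The position of the ellipse

Eqs. (6.12) and (6.13) give $N_r\le1.0192N_0/(1+0.0473N_0)$. This concave function lies below its tangent at $N_0=1.1$, so $N_r\le0.921N_0+0.053$. The sum rule (4.2) therefore implies

$$
|1-x|+|Z-x|\le b_1|X|^2+b_2|1-z|^2+0.0548, \tag{6.15}
$$

with $b_1=0.5025/\Gamma$ and $b_2=0.4605\,\Gamma$.

In the expression (4.5) for $Z$, the $d$ term is $W\hat g\bar g_d/y_d^2$. Bounding the other two terms by the Cauchy–Schwarz inequality,

$$
|Z-n^2W|\le n|W|\left(0.075\chi+0.276\,\kappa_d\frac{\sqrt{1-|f_d|^2}}{|f_d|}\right)\le0.0053 . \tag{6.16}
$$

We now project the sum rule on fixed directions. Take

$$
\omega_1=0.99+0.14i,\qquad \omega_2=-\frac{8+15i}{17},\qquad \omega=\omega_1+\omega_2 .
$$

These satisfy $|\omega_{1,2}|\le1$, ${\rm Re}\,\omega>0.519$ and $|\omega|<0.9061$. The left side of (6.15) is at least ${\rm Re}[\omega_1(1-x)+\omega_2(Z-x)]$.

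Put $W_0=1-X_0$. Then $|W-W_0|<0.219<{\rm Re}(\omega_2W_0)$, so ${\rm Re}(\omega_2W)>0$. We may thus replace $n^2$ by its lower bound 0.913. With $w=0.913\,\omega_2$,

$$
{\rm Re}(\omega x)\ge F\equiv0.929+{\rm Re}(wW)-b_1|X|^2-b_2|1-z|^2 . \tag{6.17}
$$

The constant has been lowered from 0.9299 to cover the terms in $f_t$.

We need lower bounds on $F-c|W|$ for two values of $c\ge0$. At fixed $X$ and $\Gamma z$, the function $\Gamma(F-c|W|-{\rm const})$ is concave in $\Gamma$. It therefore suffices to check the two endpoints in (6.7).

At each endpoint use

$$
|W|\le\frac{{\rm Re}(\bar W_0W)}{|W_0|}+\frac{|W-W_0|^2}{2|W_0|},
$$

and expand the resulting quadratic polynomial about $X=X_0$, $z=0$. With $w_c=w-c\bar W_0/|W_0|$, $\delta=0.073$ and $m=0.137/\Gamma$, one obtains

$$
F-c|W|\ge F_0-F_X-F_z-F_2,
$$

where

$$
F_0=0.929+{\rm Re}(w_cW_0)-b_1|X_0|^2-b_2,
$$

$$
F_X=\delta\,|w_c+2b_1\bar X_0|,\qquad F_z=m\,|w_cX_0+2b_2|,
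$$

$$
F_2=b_1\delta^2+b_2m^2+|w_c|\,\delta m+\frac{c\,[\delta+(|X_0|+\delta)m]^2}{2|W_0|}.
$$

| $c$ | $\Gamma$ | $F_0$ | $F_X$ | $F_z$ | $F_2$ | Lower bound |
|---|---|---|---|---|---|---|
| 0 | 0.92 | 0.2683 | 0.0469 | 0.0838 | 0.0223 | 0.1153 |
| 0 | 1.062 | 0.2624 | 0.0436 | 0.0805 | 0.0193 | 0.1190 |
| 0.416 | 0.92 | 0.1080 | 0.0223 | 0.0358 | 0.0462 | 0.0037 |
| 0.416 | 1.062 | 0.1022 | 0.0151 | 0.0455 | 0.0391 | 0.0025 |

*Table 3: Endpoint values. $F_0$ is rounded down and the subtracted terms are rounded up.*

Table 3 establishes

$$
{\rm Re}(\omega x)>0.115\qquad\text{and}\qquad{\rm Re}(\omega x)>0.416\,|W| . \tag{6.18}
$$

### 6.2 Scenarios

#### 6.2.1 Scenario A

Eq. (4.1) and the first inequality in (6.18) give

$$
R\ge\frac{{\rm Re}[\omega(1+26x)]}{|\omega|}>\frac{0.519+26\times0.115}{0.9061}>3.85 . \tag{6.19}
$$

To compare with (3.2) we also bound $y_\tau$. The third columns of $Y_u$ and $Y_d$ have norms at most $y_t$ and $y_b$. By (6.2), in either scenario and either pass,

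$$
\theta|\sigma-\sigma_u|\le y_ty_b\,\mathsf d(Y_ue_3,Y_de_3)\le y_ty_b\big[1.005|V_{cb}|+\chi(y_s+y_c)\big]. \tag{6.20}
$$

The right side is at most $1.091\,y_b|V_{cb}|$ in the first pass and $1.06\,y_b|V_{cb}|$ in the second.

With (6.14) we get $\theta\le0.057$ and $|\sigma|\theta\le0.123$. Also $|T|\le y_sy_b+|k|\le0.036$ and $|p|,|q|,|r|\le0.008$. The Frobenius norm of $Y_e$ is then below 1.1, so $y_\tau/y_b<1.1$.

#### 6.2.2 Scenario B

Define $K=\sqrt{y_c/y_t}\;|V_{cb}|\,y_b/y_s$, and suppose that

$$
y_c/y_s\le0.26,\qquad K\le0.145 . \tag{6.21}
$$

In the first pass, (6.4) and $N_q\ge0.638$ give $|\rho|\le0.64\,y_c/y_s$. In this scenario $\sigma_u-1=\rho(\sigma-\sigma_u)/(1-\rho)$. Eq. (6.20) thus implies

$$
\theta|\sigma_u-1|\le0.123\sqrt{y_c/y_t}.
$$

This bounds the difference of $\theta$ and $|\sigma_u|\theta$, while (6.14) bounds their product. We find $\theta_*\le0.065$, which justifies $\chi=0.07$.

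In the second pass the same argument gives $\theta\le1.103\sqrt{y_c/y_t}$. Hence

$$
|k|\le|\sigma_u|\theta^2+\theta^2|\sigma-\sigma_u|\le1.076\,y_c+1.17\,Ky_s\le0.4495\,y_s .
$$

Eq. (6.13) with $N_r\ge0.586$ gives $n\le0.9933$. Therefore

$$
|x|\le\frac{n|W||k|}{|f_d|\,y_s}\le0.459\,|W|,\qquad |\omega x|\le0.416\,|W| .
$$

This contradicts the second inequality in (6.18).

### 6.3 Results

We have proved the following statements.

> *Assume the hierarchy conditions (2.4) and the ranges of Table 1, with arbitrary phases.*
>
> **A.** *The DR textures satisfy $R>3.85$ and $y_ey_\mu/(y_dy_s)>3.5$ at $M_G$.*
>
> **B.** *The quark textures with exact messenger factors cannot satisfy both conditions (6.21), whatever the lepton sector.*

Comparing result A with the central value of (3.2), the DR model requires

$$
\left|\frac{1+\eta_q}{1+\eta_\ell}\right|>1.40 . \tag{6.22}
$$

Heavy scalars cannot supply such a correction. The dominant gluino loop is [16, 11]

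$$
\eta_q\simeq\frac{2\alpha_s}{3\pi}\,\mu M_3\tan\beta\int_0^\infty\frac{v\,dv}{(v+m_{\tilde q_L}^2)(v+m_{\tilde d_R}^2)(v+|M_3|^2)} .
$$

The integral is at most $1/\tilde m^2$, where $\tilde m\approx m_{16}$ is the lighter squark mass of the first two families. For $\alpha_s\le0.1$ and $\tan\beta\approx50$ this gives

$$
|\eta_q|\lesssim1.1\,\frac{|\mu M_3|}{m_{16}^2}.
$$

The electroweak loops also decouple as $m_{16}$ grows.

For the three fits with $\mu>0$ tabulated in [3], this bound is below 2%. It is smaller still for the spectra of [6]. For $\mu<0$ the gluino correction has the wrong sign. Eq. (6.22) would need $|\mu M_3|\gtrsim m_{16}^2/3$, whereas Yukawa unification with $\mu>0$ selects $\mu,M_{1/2}\ll m_{16}$ [3, 5]. The region left open by the FCNC analysis is therefore excluded.

For result B, the low-energy masses in [13] give $y_c/y_s\approx11.6\,|1+\eta_q|/\tan\beta$ at the SUSY scale and $K\approx0.136$. For heavy scalars and $\tan\beta\approx49$–$50$, the first ratio is 0.23–0.24. Both quantities change little up to $M_G$, since $I_t\approx I_b$. Conditions (6.21) then hold, so the exact messenger factors do not restore a solution. The margin is narrower than for result A, and corrections of order 10% to these two ratios would take them outside (6.21).

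## 7 Conclusions

The rank-one flavon term of the DR model implies the exact sum rule (4.2). With the measured quark masses and mixings, it forces $y_ey_\mu/(y_dy_s)$ to be about twice its heavy-scalar value or larger. Reference [3] showed that the model needs heavy scalars, and we find that it fails for heavy scalars as well. No other minimum in the hierarchical region, choice of phases or choice of right-handed neutrino masses can change this.

The GUT-scale inequalities rest only on (2.1), (2.4) and Table 1. Their comparison with experiment uses the standard treatment of running and thresholds, and it leaves open spectra with corrections of about 40% or more to $m_d$ and $m_s$. Our argument concerns the textures, so it does not exclude third-family Yukawa unification itself.

The proof also shows what a viable modification must change. It can give up the rank-one condition $a_+^2=pT$, or the proportionality between the first rows and columns of $Y_u$ and $Y_d$. The Pati–Salam model of [7] does both and is not subject to these bounds.
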